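\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,%
    nofootinbib]{revtex4-1}
\usepackage{mathptmx,amsthm}

\renewcommand{\thesection}{\arabic{section}}

\newcommand{\Candle}{\operatorname{Candle}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\LCD}{\operatorname{LCD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RRic}{\operatorname{\sqrt{R}ic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sect}[1]{Section~\ref{#1}}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\prop}[1]{Proposition~\ref{#1}}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}

\begin{document}

\title{The root-Ricci candle inequality: a counterexample and a short proof}
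\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloeckner and Kuperberg stated that a bound on $\RRic$ curvature implies
G\"unther's inequality for the logarithmic derivative of the candle
function. We show that this statement is false in every dimension
$n \ge 3$, so that it has no proof at full strength. We give a short proof
that the inequality for the candle function itself does hold, up to the
best distance that is independent of dimension, and at all distances in
non-positive curvature. We also prove the logarithmic inequality up to a
corrected distance, which is optimal when $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

G\"unther's inequality \cite{Gunther:volume} draws two conclusions from an
upper bound on sectional curvature. One is a lower bound on the mean
curvature of geodesic spheres. The other, obtained by integration, is a
lower bound on the volume element in polar coordinates, or \emph{candle
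function}. The main theorem of Kloeckner and Kuperberg
\cite[Thm.~1.1]{KK:gunther} asserts the first conclusion, and hence both,
under a weaker bound on a quantity that they call root-Ricci curvature.

In this article, we will see that the two conclusions behave differently
under that hypothesis. Our aim was a simpler proof of the theorem of
\cite{KK:gunther}, but \emph{the theorem is false as stated}, even for
Cartan-Hadamard 3-manifolds. We will disprove it and then give simple
proofs of two corrected versions. We know of no earlier counterexample or
correction.

The closest antecedent of our main argument is the entropy estimate of
Osserman and Sarnak \cite{OS:entropy}, as extended by Ballmann and
Wojtkowski \cite{BW:entropy}. From that work we take the idea of
differentiating the log-determinant of a positive solution of a Riccati
equation and applying the trace inequality \eqref{e:trace} below. What we
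add is a substitution, of the classical Liouville type, that makes this
estimate sharp on a geodesic segment of finite length.

\subsection{A three-dimensional example}
\label{s:example}

Suppose that along a geodesic in a 3-manifold, the curvature matrix in the
Jacobi equation $Y'' = -R(t)Y$ is
$$R(t) = \begin{cases} \diag(-4,0) & t < 10 \\
    \diag(-1,-1) & t \ge 10. \end{cases}$$
Then $\Tr\sqrt{-R(t)} = 2$ at all times, just as in hyperbolic 3-space,
where every sphere has mean curvature $2\coth r > 2$. At $t=10$, the
sphere about the starting point has principal curvatures $2\coth 20$ and
$1/10$. Afterwards each of them solves $u' = 1-u^2$, which in time
$\operatorname{artanh}(1/2)$ takes $u$ to $(2u+1)/(u+2)$. The mean
curvature is then, up to an error below $10^{-15}$,
$$\frac54 + \frac47 = \frac{51}{28} < 2.$$
This strict inequality survives smoothing. \prop{p:realize} places the
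smoothed geodesic in a complete manifold that satisfies the same curvature
bound at every point and in every direction.

\subsection{Root-Ricci curvature}

We recall the definitions from \cite{KK:gunther}. Throughout, $\rho \ge 0$
and $\kappa \le \rho$ are constants, $M$ is a Riemannian manifold of
dimension $n \ge 2$, and geodesics have unit speed. We read $1/\sqrt\rho$
as $\infty$ when $\rho=0$. For a unit tangent vector $u$, write
$R_u = R(\cdot,u,\cdot,u)$ for the Jacobi operator on $u^\perp$. Then $M$
is of \emph{$\RRic$ class $(\rho,\kappa)$} if its sectional curvature
satisfies $K \le \rho$ and
$$\RRic(\rho,u) \defeq \Tr\sqrt{\rho I-R_u} \ge (n-1)\sqrt{\rho-\kappa}$$
for every $u$. The quantity $\RRic(0,u)$ is the invariant of Osserman and
Sarnak.

Given a geodesic $\gamma$, let $R(t)$ be the matrix of $R_{\gamma'(t)}$ in
a parallel orthonormal frame, and let $Y$ solve
\eq{e:jacobi}{Y'' = -RY \qquad Y(0) = 0 \qquad Y'(0) = I.}
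The candle function is $s(\gamma,r) = \det Y(r)$. In constant curvature
$\kappa$ it equals $s_\kappa(r) = \sigma(r)^{n-1}$, where
$$\sigma'' = -\kappa\sigma \qquad \sigma(0) = 0 \qquad \sigma'(0) = 1.$$

\subsection{Corrected candle inequalities}

The assertion of \cite[Thm.~1.1]{KK:gunther} is that $\RRic$ class
$(\rho,\kappa)$ implies
\eq{e:lcd}{(\log s(\gamma,r))' \ge (\log s_\kappa(r))'}
whenever $2r\sqrt\rho \le \pi$. The next theorem contradicts it for every
$n \ge 3$, every $\kappa < 0$, and every $\rho \ge 0$.

\begin{theorem} Let $n \ge 3$ and $\kappa < \rho$, and suppose that
$$\frac{\pi}{\sqrt{4\rho-3\kappa}} < r < \frac{\pi}{\sqrt\rho}.$$
Then $\R^n$ has a complete metric of $\RRic$ class $(\rho,\kappa)$ with a
geodesic for which \eqref{e:lcd} fails at distance $r$.
\label{th:false} \end{theorem}

Our main result keeps the curvature hypothesis and removes the logarithm.
Let $\ell = \ell(\rho,\kappa)$ be the least positive solution of
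$$\sqrt\rho\,\sigma(\ell/2) = 1,$$
and let $\ell = \infty$ when $\rho = 0$.

\begin{theorem} Let $\gamma$ be a geodesic in an $n$-manifold of $\RRic$
class $(\rho,\kappa)$. Then
\eq{e:candle}{s(\gamma,r) \ge s_\kappa(r)}
when $0 < r \le \ell$, and
\eq{e:power}{\big(s(\gamma,r)^{2/(n-1)}\big)' \ge
    \big(s_\kappa(r)^{2/(n-1)}\big)'}
when $0 < r \le \ell/2$. If $r < \ell$, then equality in \eqref{e:candle}
forces $R(t) = \kappa I$ on $[0,r]$.
\label{th:main} \end{theorem}

Alternatively, we can keep the conclusion \eqref{e:lcd} and change the
length restriction.

\begin{theorem} In an $n$-manifold of $\RRic$ class $(\rho,\kappa)$, the
inequality \eqref{e:lcd} holds for every geodesic and every $r>0$ with
$\kappa r^2 < \pi^2$ and
$$r^2\big(\rho + (2n-3)(\rho-\kappa)\big) \le \pi^2.$$
\label{th:short} \end{theorem}

\sect{s:relations} compares the three length restrictions and explains in
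what sense ours are optimal. \sect{s:applications} sorts out which
applications in \cite{KK:gunther} are restored. All proofs are in
\sect{s:proof}; that of \thm{th:main} comes first and can be read by itself.

\section{Relations between conditions}
\label{s:relations}

\subsection{Curvature and volume comparisons}

As in \cite{KK:gunther}, say that $M$ is $\LCD(\kappa,L)$ or
$\Candle(\kappa,L)$ if \eqref{e:lcd} or \eqref{e:candle}, respectively,
holds up to distance $L$. \thm{th:main} gives the implication
$$\text{$\RRic$ class $(\rho,\kappa)$} \implies
    \Candle(\kappa,\ell(\rho,\kappa))$$
without passing through $\LCD$. Three special values are
$$\ell(0,\kappa) = \infty \qquad \ell(\rho,0) = \frac{2}{\sqrt\rho}
    \qquad \ell(\rho,\rho) = \frac{\pi}{\sqrt\rho}.$$
The last is the full range of G\"unther's inequality. Since $\ell$ is
non-decreasing in $\kappa$ and $\sinh(\pi\sqrt2/4) < \sqrt2$, the distance
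$\ell$ is at least the distance $\pi/(2\sqrt\rho)$ of \cite{KK:gunther}
whenever $\rho = 0$ or $\kappa \ge -2\rho$. For $n \ge 3$, the inequalities
\eqref{e:candle} and \eqref{e:power} also combine to give
$s' \ge s_\kappa'$ up to distance $\ell/2$.

\thm{th:short} recovers the whole statement of \cite{KK:gunther} when
$$(2n-3)(\rho-\kappa) \le 3\rho.$$
When $n=3$, its length restriction is $r^2(4\rho-3\kappa) \le \pi^2$, which
is optimal by \thm{th:false}. Thus in dimension 3, the original statement
is true exactly when $\kappa \ge 0$.

\subsection{High dimensions}

We do not know the optimal distance for \eqref{e:lcd} when $n \ge 4$.
However, the next proposition shows that the dependence on $n$ in
\thm{th:short} cannot be removed, even when $\kappa \ge 0$. It also shows
that $\ell$ is the largest distance up to which \eqref{e:candle} holds in
all dimensions. (Note that $\ell < \pi/\sqrt\rho$ when $\rho > 0$ and
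$\kappa < \rho$.)

\begin{proposition} Fix $\kappa < \rho$ and $0 < r < \pi/\sqrt\rho$. For all
large $n$, there is a complete metric on $\R^n$ of $\RRic$ class
$(\rho,\kappa)$ in which \eqref{e:lcd} fails at distance $r$. If
$r > \ell$, then the same is true of \eqref{e:candle}.
\label{p:high} \end{proposition}

\subsection{Curvature along one geodesic}

The $\RRic$ condition involves all tangent directions, while the candle
function involves only one geodesic. For diagonal curvature matrices, the
other directions impose no further constraint.

\begin{proposition} Let $A(t)$, for $t \in \R$, be a smooth, bounded family
of diagonal matrices of size $n-1 \ge 2$, with
$$A(t) \ge 0 \qquad \Tr A(t) \ge (n-1)\sqrt{\rho-\kappa}.$$
Then $\R^n$ has a complete metric of $\RRic$ class $(\rho,\kappa)$ with a
geodesic along which $R(t) = \rho I - A(t)^2$.
\label{p:realize} \end{proposition}

In counterexamples we may also let $A$ be piecewise constant, as in
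\sect{s:example}. Mollifying $A$ preserves both displayed conditions and
changes $R$ arbitrarily little in $L^1[0,r]$. By Gr\"onwall's inequality it
then changes $Y(r)$ and $Y'(r)$ arbitrarily little.

\section{Applications}
\label{s:applications}

Some applications in \cite[\S3]{KK:gunther} need only \eqref{e:candle},
while others need a bound on the logarithmic derivative.

\subsection{Growth of balls}

Let $M$ be complete, simply connected, and of $\RRic$ class $(0,\kappa)$.
If we integrate \eqref{e:candle} in polar coordinates, we find that each
ball in $M$ has at least the volume of a ball of equal radius in constant
curvature $\kappa$. So the exponential growth rate of balls is at least
$\inf_u \RRic(0,u)$, as claimed in \cite{KK:gunther}. When $\rho > 0$, the
same volume comparison holds for radii up to the smaller of $\ell$ and the
injectivity radius.

\subsection{Isoperimetric inequalities}

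Let $M$ be a compact 4-manifold with boundary in which two points are
joined by at most one geodesic. Croke's theorem \cite{Croke:sharp}, in the
form given in \cite{KK:prince}, says that if $s(\gamma,r) \ge r^3$ along
all geodesics, then $M$ has at least the boundary volume of a Euclidean
ball of equal volume. If geodesics in $M$ have length at most $L$, then by
\thm{th:main} it suffices for $M$ to be of $\RRic$ class $((2/L)^2,0)$.
This restores the application in \cite{KK:gunther} and improves its
constant from $\pi/2$ to $2$.

On the other hand, the extensions in \cite{KK:gunther} of Yau's linear
isoperimetric inequality \cite{Yau:isoperimetric} and McKean's spectral gap
\cite{McKean:spectrum} are deduced from
$$(\log s(\gamma,r))' \ge (n-1)\sqrt{-\kappa}.$$
By \sect{s:example}, even this inequality can fail in $\RRic$ class
$(0,\kappa)$. Those two extensions therefore need another argument, and we
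do not decide whether they are true. Results that assume $K \le \kappa$, or
that assume $\LCD$ directly as in \cite{KK:prince}, are not affected.

\section{The proofs}
\label{s:proof}

In this section we abbreviate $s(r) = s(\gamma,r)$ and write
$$m = n-1 \qquad a = \sqrt{\rho-\kappa} \qquad A = \sqrt{\rho I-R},$$
so that the curvature hypothesis reads $\Tr A \ge ma$. The norm of a matrix
is $|X| = \sqrt{\Tr(X^TX)}$.

\subsection{A monotone determinant}

The idea is to follow the determinant of $Y^T(Y'-cY)$, where the scalar
function $c$ has a pole at each end of the segment. The pole at the far end
picks out $\det(Y^TY) = s^2$.

\begin{proof}[Proof of \thm{th:main}] By continuity we can assume that
$r < \ell$. Then $\sigma > 0$ on $(0,r]$ and $\rho\,\sigma(r/2)^2 < 1$. The
function $h = \sigma'/\sigma$ satisfies $h' = -h^2-\kappa = -\sigma^{-2}$.
For $0 < t < r$, let
\begin{align*}
b(t) &= \frac{h(t)+h(r-t)}2 = \frac{\sigma(r)}{2\sigma(t)\sigma(r-t)}, \\
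c(t) &= \frac{h(t)-h(r-t)}2.
\end{align*}
Then
$$b' = -2bc \qquad c' = -b^2-c^2-\kappa \qquad (\log b\sigma^2)' = 2b.$$
Since $h$ decreases, $b$ is smallest at $t=r/2$, where
$b^2 = \sigma(r/2)^{-2}-\kappa > a^2$. So we can define
$$B = \sqrt{A^2+(b^2-a^2)I} = \sqrt{(b^2+\kappa)I-R}.$$
The function $x \mapsto \sqrt{x^2+b^2-a^2}$ is strictly convex and
increasing for $x \ge 0$. Jensen's inequality for the eigenvalues of $A$
gives
\eq{e:jensen}{\Tr B \ge mb,}
with equality only if $A = aI$.

Now let $P = Y'-cY$ and $Q = Y^TP$. The matrix $Q$ is symmetric, because
$Y^TY'-(Y')^TY$ is constant and vanishes at $0$. The Jacobi equation
\eqref{e:jacobi} becomes
$$Y' = P+cY \qquad P' = B^2Y-cP,$$
and therefore
$$Q' = P^TP + Y^TB^2Y \ge 0.$$
As $t \to 0$, both $b$ and $c$ are asymptotic to $1/(2t)$, so that
$Q/(b\sigma^2) \to I$. Hence $Q$ is positive definite on $(0,r)$. It follows
that $s > 0$ there, and that $W = PY^{-1}$ is symmetric and positive
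definite, since $Q = Y^TWY$. Expanding
$\Tr\big((W-B)W^{-1}(W-B)\big) \ge 0$, we obtain
\eq{e:trace}{(\log\det Q)' = \Tr(W+W^{-1}B^2) \ge 2\Tr B.}
By \eqref{e:jensen}, the right side is at least $m(\log b\sigma^2)'$. So
$\det(Q/(b\sigma^2))$ is non-decreasing, and
\eq{e:det}{\det\left(\frac{Y^TY'-cY^TY}{b\sigma^2}\right) \ge 1
    \qquad (0<t<r).}

As $t \to r$, we have $b \to \infty$ and $c/b \to -1$, so the left side of
\eqref{e:det} tends to $s(r)^2/s_\kappa(r)^2$. This proves
\eqref{e:candle}. Equality forces equality in \eqref{e:jensen} for all $t$,
and thus $R = \kappa I$.

Finally, at $t = r/2$ we have $c=0$, $b = h$, and $\Tr W = s'/s$. There
\eqref{e:det} and the arithmetic-geometric mean inequality give
$$\sigma\sigma' \le s^{2/m}(\det W)^{1/m} \le s^{2/m}\,\frac{s'}{ms},$$
which is \eqref{e:power} at distance $r/2$.
\end{proof}

\begin{remark} The function $c$ is the logarithmic derivative of
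$\sqrt{\sigma(t)\sigma(r-t)}$, and dividing $Y$ by this square root is the
Liouville substitution mentioned in the introduction. Inequality
\eqref{e:jensen} is the monotonicity of the $\RRic$ classes in $\rho$, noted
in \cite[\S2.3]{KK:gunther}, with the variable parameter $b(t)^2+\kappa$.
\end{remark}

\subsection{The logarithmic derivative}

Here we use the same energy as \cite{KK:gunther}, namely the index form
$$E(Z) = \int_0^r \left(|Z'|^2 + |AZ|^2 - \rho|Z|^2\right) \dd t$$
of an $m \times m$ matrix function $Z$. Recall Wirtinger's inequality: if
$f(0) = f(r) = 0$, then
$$\int_0^r |f'|^2\,\dd t \ge \frac{\pi^2}{r^2}\int_0^r |f|^2\,\dd t,$$
and the constant is optimal even for smooth $f$ with compact support in
$(0,r)$. If $\rho r^2 < \pi^2$, it shows that $E$ is positive definite on
functions that vanish at both ends. In particular $Y(t)$ is invertible for
$0 < t \le r$. Let $Z_0 = YY(r)^{-1}$. For any $Z$ with $Z(0)=0$ and
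$Z(r)=I$, integration by parts gives $E(Z) = \Tr Z_0'(r) + E(Z-Z_0)$. Thus
\eq{e:index}{(\log s(r))' = \min_{Z(0)=0,\ Z(r)=I} E(Z).}
In the same way,
\eq{e:model}{(\log s_\kappa(r))' =
    \min_{w}\ m\int_0^r \left((w')^2-\kappa w^2\right) \dd t}
over scalar functions with $w(0)=0$ and $w(r)=1$, and the minimum is
attained at $w = \sigma/\sigma(r)$.

\begin{proof}[Proof of \thm{th:short}] The hypotheses imply that
$\rho r^2 < \pi^2$. Given $Z$ as in \eqref{e:index}, write $Z = wI+D$ with
$\Tr D = 0$. Then $w(0)=0$, $w(r)=1$, and $D$ vanishes at both ends.

Fix $t$. In an orthonormal eigenbasis of $A$, let $a_i$ and $d_i$ be the
diagonal entries of $A$ and $D$, so that
$|AZ|^2 \ge \sum a_i^2(w+d_i)^2$. To bound this sum from below, we can
scale down the $a_i \ge 0$ until $\sum a_i = ma$. Since $\sum d_i = 0$, the
Cauchy-Schwarz inequality gives $md_i^2 \le (m-1)|D|^2$. Using
$x^2 \ge 2xy-y^2$ with $y = a(w-d_i)$, we get
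\begin{align*}
|AZ|^2 &\ge \sum_i \left(2aa_i(w^2-d_i^2) - a^2(w-d_i)^2\right) \\
    &\ge ma^2w^2 - (2m-1)a^2|D|^2.
\end{align*}
Therefore
\begin{multline*}
E(Z) \ge m\int_0^r \left((w')^2-\kappa w^2\right) \dd t \\
    + \int_0^r \left(|D'|^2 - (\rho+(2n-3)a^2)|D|^2\right) \dd t.
\end{multline*}
The first term is at least $(\log s_\kappa(r))'$ by \eqref{e:model}, and
the second is non-negative by Wirtinger's inequality.
\end{proof}

\subsection{The counterexamples}

We first construct the ambient manifolds.

\begin{proof}[Proof of \prop{p:realize}] Write
$\rho I-A(t)^2 = \diag(k_1(t),\ldots,k_m(t))$. After rescaling lengths, we
can assume that $|k_i| \le 1$. Let $(H,g)$ be hyperbolic $m$-space, realized
as the hyperboloid
$$x_0 = \sqrt{1+q} \qquad q = x_1^2+\cdots+x_m^2.$$
On $H$ we have $\Hess x_i = x_ig$ and $|\dd x_0|^2 = q$, and hence
\eq{e:hyp}{g \le \sum_{i=1}^m \dd x_i^2 = g + \dd x_0^2 \le (1+q)g.}
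Give $M = \R \times H$ the metric $F^2\dd t^2+g$, where
$$F(t,x) = 1 - \frac12\sum_{i=1}^m k_i(t)x_i^2 + q^2.$$
It is complete because $F \ge 1-q/2+q^2 \ge 15/16$.

The slices $\{t\} \times H$ are totally geodesic, with unit normal
$\nu = F^{-1}\partial_t$. By the Gauss and Codazzi equations, the curvature
operator preserves the splitting
$$\Lambda^2TM = \Lambda^2TH \oplus (\nu \wedge TH)$$
and equals $-1$ on the first summand. On the second summand it is
$R_\nu = -F^{-1}\Hess F$, with the Hessian taken in the slice. Along the
axis $q=0$ we have $F=1$ and $\dd F=0$. So the axis is a geodesic, the
vectors $\partial/\partial x_i$ form a parallel orthonormal frame along it,
and $R(t) = \diag(k_i(t))$ in this frame.

It remains to check the curvature bound at an arbitrary point $(t,x)$.
Relabel so that $k_1 \le \cdots \le k_m$ at time $t$. Since
$\Hess q^2 \ge 2q\Hess q \ge 4q(1+q)g$, we have
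$$\Hess F \ge -\sum_i k_i\,\dd x_i^2 + (3q+4q^2)g.$$
Let $V_j \subseteq T_xH$ be the $j$-dimensional subspace where
$\dd x_i = 0$ for all $i > j$. On $V_j$, \eqref{e:hyp} and
$|F-1| \le q/2+q^2$ give
$$\Hess F \ge (-k_j+2q+4q^2)g \ge -k_jFg.$$
Also $-1 \le k_j$. So the curvature operator, as a quadratic form, is at
most $k_j$ on $\Lambda^2TH \oplus (\nu \wedge V_j)$, which has codimension
$m-j$. For any unit vector $u$, this subspace meets the $m$-dimensional
space $u \wedge u^\perp$ in dimension at least $j$. By the min-max
principle, the $j$th smallest eigenvalue of $R_u$ is at most $k_j$. Thus
$K \le \rho$ and $\RRic(\rho,u) \ge \Tr A(t) \ge ma$.
\end{proof}

From now on, $\kappa < \rho$, $\rho r^2 < \pi^2$, and
$w = \sigma/\sigma(r)$. To violate \eqref{e:lcd}, it is enough by
\eqref{e:index} and \prop{p:realize} to find a diagonal $A \ge 0$ of trace
$ma$ and a test function $Z$ with $E(Z) < (\log s_\kappa(r))'$. In each
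example, $A = aI$ outside of a compact subset of $(0,r)$.

\begin{proof}[Proof of \thm{th:false}] Since
$\rho+3a^2 = 4\rho-3\kappa > \pi^2/r^2$, there is a smooth $f$ with compact
support in $(0,r)$ such that
$$\delta \defeq \int_0^r \left((\rho+3a^2)f^2 - (f')^2\right) \dd t > 0.$$
Let $S = \diag(1,-1,0,\ldots,0)$, and for small $\eps > 0$ let
$$Z = wI + \eps fS \qquad A = a\left(I - \frac{2\eps f}{w}S\right).$$
Then $A \ge 0$ and $\Tr A = ma$, while
\begin{align*}
AZ &= a\left(wI - \eps fS - 2\eps^2f^2w^{-1}S^2\right), \\
|AZ|^2 &= a^2\left(mw^2 - 6\eps^2f^2 + 8\eps^4f^4w^{-2}\right).
\end{align*}
Hence $E(Z) = (\log s_\kappa(r))' - 2\delta\eps^2 + O(\eps^4)$.
\end{proof}

\begin{remark} The argument in \cite[\S4]{KK:gunther} uses compactness to
minimize $E$ jointly in $A$ and $Z$, and finds a scalar second-order
equation satisfied by every diagonal entry of a minimizer. It concludes that
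the entries coincide, on the grounds that two solutions cannot cross in the
phase plane. But the equation has a time-dependent coefficient, so that two
solutions can visit the same point at different times. The calculation
above shows that the isotropic critical point need not be even a local
minimum.
\end{remark}

\begin{proof}[Proof of \prop{p:high}] For the first claim, choose non-zero
smooth functions $\chi$ and $\eta$, with values in $[0,1]$ and compact
support in $(0,r)$, such that $\chi(1-\eta) = 0$. Let
\begin{align*}
Z &= w\diag(1-\eta,1,\ldots,1), \\
A &= a\diag(1+(m-1)\chi,1-\chi,\ldots,1-\chi).
\end{align*}
Then $AZ = aw\diag(1-\eta,1-\chi,\ldots,1-\chi)$, so that
\begin{multline*}
E(Z) - (\log s_\kappa(r))' \\
    = C - (m-1)a^2\int_0^r \chi(2-\chi)w^2\,\dd t
\end{multline*}
with $C$ independent of $m$. This is negative for large $m$.

For the second claim, let $b$ be as in the proof of \thm{th:main}. Since
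now $r > \ell$, we have $b < a$ on a closed interval $J \subset (0,r)$
centered at $r/2$, of length $|J| > 0$. Let $\chi$ be its indicator
function, let $y_x$ solve
$$y'' = \left((a+x\chi)^2-\rho\right)y \qquad y(0) = 0 \qquad y'(0) = 1,$$
and let $\Phi(x) = \log(y_x(r)/\sigma(r))$. Here $y_x(r) > 0$ because
$\rho r^2 < \pi^2$. We have $\Phi(0) = 0$, and by variation of constants,
$$\Phi'(0) = \int_J \frac{2a\,\sigma(t)\sigma(r-t)}{\sigma(r)}\,\dd t
    = \int_J \frac{a}{b}\,\dd t > |J|.$$
On the other hand, the equation depends on $x$ only on $J$, where it has
constant coefficients and its transfer matrix is $O(xe^{x|J|})$ as
$x \to \infty$. So $\Phi(x) \le x|J| + O(\log x)$, and we can fix $N > 0$
with $\Phi(N) < N\Phi'(0)$. Let
$$A = aI + N\chi\diag\left(1,\frac{-1}{m-1},\ldots,\frac{-1}{m-1}\right).$$
Then $\Tr A = ma$, and $A \ge 0$ for large $m$. Moreover
$$\log\frac{s(r)}{s_\kappa(r)} = \Phi(N) +
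    (m-1)\,\Phi\left(\frac{-N}{m-1}\right),$$
which tends to $\Phi(N)-N\Phi'(0) < 0$ as $m \to \infty$. For each large
$m$, we finish by mollifying $A$ and applying \prop{p:realize}.
\end{proof}

\end{document}
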